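# Multi-parameter Posted Pricing without Virtual Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla, Hartline, Malec and Sivan showed that a seller with limited stock, facing unit-demand agents with independent values, can post prices that earn a $1/6.75$ fraction of the revenue of the best deterministic truthful mechanism. The guarantee holds even if the arrival order is chosen after the values are known, and the prices can be computed in polynomial time. Their proof passes through an auxiliary single-parameter market and Myerson's theory of optimal auctions.

We prove the theorem from two short lemmas that use neither. The first imitates any deterministic truthful mechanism by independent random prices, and the second rounds these prices. One argument covers all distributions. The resulting prices and the algorithm that finds them are deterministic, and the factor becomes $6.6$.

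## 1 Introduction

Suppose a rental desk has a few cars in each of several classes and a list of customers who each want one car. Past bookings tell the desk the distribution of each customer's value for each class. It could gather everyone for an auction, but it would rather prepare a price list for each customer and let them choose among the remaining cars as they walk in. How much revenue does this convenience cost?

Chawla, Hartline, Malec and Sivan [6] proved that it costs at most a factor of $6.75$. This is the main multi-parameter theorem of their paper (Theorem 14, Section 6.1). Their proof splits each agent into competing single-parameter copies and shows that this can only raise the optimal revenue. It then analyzes Myerson's auction [13] for the copies, using virtual values and, for irregular distributions, ironing. Finally it turns that auction into prices and carries the prices back to the original agents.

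This paper shows that the detour through the single-parameter market is unnecessary.

**Price lotteries.** Consider one agent and one item. Freeze every other value in the market, *including this agent's values for the other items*. A deterministic truthful mechanism now has only one price at which it can make this sale, and it sells only if the agent's value reaches that price. Posting that price with a suitable probability therefore reproduces both the chance of the sale and its revenue. We never need to know at which values the sale takes place, so neither monotonicity nor a payment formula enters.

**Related work.** The closest idea is due to Beyhaghi et al. [5]. In single-parameter settings they apply the taxation principle [10] to Myerson's auction and offer each agent a critical value computed from fresh samples of the other agents. Azar, Kleinberg and Weinberg [4] earlier used sampled critical values for welfare in bounded-degree matchings. Our Lemma 1 resamples in the same way, but applies directly to a multi-parameter mechanism and uses a coin in place of critical values.

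The revenue bound that Lemma 1 implies is known. It follows from Lemmas 2 and 3 of [6], and Alaei [3] gives an item-by-item bound of this kind for a single unit-demand agent. Linear programs over prices like ours appear in Gupta and Nagarajan [9] and in Adamczyk and Włodarczyk [2], who justify theirs through the copies.

Our rounding step is the scaling and Markov argument of [6], with a scaling factor that depends on the service. The latter device is borrowed from contention resolution, as in Feldman, Svensson and Zenklusen [7]. Their schemes also tolerate an order that depends on all the values, and their pricing application starts from Myerson's auction.

Better constants are known in other models. Alaei [3] obtains $4$ and Kleinberg and Weinberg [11] obtain $6$, with offers that depend on the order or on earlier sales. Gravin and Wang [8] prove a factor $3$ prophet inequality for bipartite matching with static thresholds, and MacRury, Nuti and Vondrák [12] obtain that factor for any two matroids. These analyses do not let the order depend on values not yet revealed, whereas the revenue measure of [6] does. Abdi et al. [1] handle such orders optimally for a single matroid.

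**Our results.** We reprove the theorem with the same benchmark, the same class of mechanisms and the same worst-case treatment of the order. The table shows what replaces each part of the original proof.

| Task | In [6] | Here |
|---|---|---|
| Bound the optimal revenue | Weak monotonicity, copies, Myerson's auction, virtual surplus | Lemma 1 |
| Treat irregular distributions | Ironing and a separate analysis with random prices | No separate case |
| Resolve conflicts | Scaling and Markov's inequality | The same idea (Lemma 2) |
| Compute the prices | Simulation of Myerson's auction, Chernoff bounds | One linear program, conditional expectations |

The contribution is the shorter route. The small gain from $6.75$ to $6.6$ serves to absorb discretization error. The same argument gives the other dominant-strategy approximation for multi-parameter agents in [6], the one for graphical matroids. We do not revisit that paper's single-parameter results or its results on undominated strategies.

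## 2 Model and preliminaries

### 2.1 Mechanisms for unit-demand agents

There is a finite set $J$ of *services*. Each service gives one unit of one item to one agent. Let $J_i$ be the services of agent $i$, and let $K_a$ be the services that use item $a$, of which there are $k_a\ge1$ units. A set of services is *feasible* if it has at most one member of each $J_i$ and at most $k_a$ members of each $K_a$.

Service $j$ is worth $v_j\ge0$ to its agent. The values are independent and otherwise arbitrarily distributed, and agents may report any combination of possible values. Write $q_j(p)=\Pr[v_j\ge p]$. The price $\infty$ withholds a service, and we set $\infty\cdot0=0$.

A deterministic mechanism maps reported values to a feasible set and to payments. It is *truthful* if honest reporting is a dominant strategy. It is *individually rational* if an agent who receives $j$ pays at most $v_j$ and an unserved agent pays nothing. Let $\mathrm{OPT}$, assumed finite, be the supremum of the expected revenues of deterministic mechanisms with both properties.

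### 2.2 Posted prices

An *order-oblivious posted pricing* (OPM) fixes a price $p_j\in[0,\infty]$ for each service. Call $j$ *desired* if $v_j\ge p_j$. Agents arrive one at a time. Each buys a utility-maximizing service among her desired services whose items are in stock, if there is one. She cannot influence her menu, so the mechanism is truthful.

In any order, the sold set is a maximal feasible set of desired services. Indeed, if a desired $j\in J_i$ could be added to it, then agent $i$ bought nothing although $j$ was available to her. The expected revenue is therefore at least

$$
\mathcal R^{\rm obl}(\mathbf p)=\mathbb E\Big[\min_S\sum_{j\in S}p_j\Big],
$$

where $S$ ranges over the maximal feasible sets of desired services. This is the revenue measure of [6]. The minimum is inside the expectation, so the order may depend on all the values.

### 2.3 Price lotteries

A *lottery* for service $j$ is a random price $P_j\in[0,\infty]$, drawn independently of the values and of the other lotteries. Its *demand* and *yield* are

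$$
x_j=\mathbb E[q_j(P_j)],\qquad r_j=\mathbb E[P_j\,q_j(P_j)].
$$

These are the sale probability and the revenue when $j$ is offered alone. To *thin* a lottery by $\theta\in[0,1]$ is to keep its price with probability $\theta$ and replace it by $\infty$ otherwise. This multiplies demand and yield by $\theta$.

A family of lotteries *fits the supply* if

$$
\sum_{j\in J_i}x_j\le1\ \text{ for every agent } i,\qquad \sum_{j\in K_a}x_j\le k_a\ \text{ for every item } a. \tag{1}
$$

## 3 A reduction from truthful mechanisms to price lotteries

The following lemma is our only use of the benchmark's incentive constraints.

**Lemma 1.** *Let $M$ be deterministic, truthful and individually rational. There are lotteries with $x_j=\Pr[M\text{ sells }j]$ for all $j$ whose total yield is at least the expected revenue of $M$. In particular, they fit the supply.*

*Proof.* Fix a service $j$ and the values $v_{-j}$ of all other services. Let $s=s(v_{-j})$ be the probability over $v_j$ that $M$ sells $j$, and suppose $s>0$.

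All values of $v_j$ at which $M$ sells $j$ lead to the same payment, since otherwise the agent could misreport $v_j$ and get the same service for less. Call this payment $t=t(v_{-j})$, raised to $0$ if it is negative. By individual rationality, a sale implies $v_j\ge t$. As $v_j$ is independent of $v_{-j}$, this gives

$$
s\le q_j(t).
$$

The lottery for $j$ draws its own fresh sample of $v_{-j}$ and posts $t$ with probability $s/q_j(t)$. Otherwise, and whenever $s=0$, it posts $\infty$. Its demand is $\mathbb E[s]=\Pr[M\text{ sells }j]$. Its yield is $\mathbb E[ts]$, which is at least the expected payment that $M$ collects for $j$. Summing over $j$ gives the revenue claim.

The set sold by $M$ is always feasible, and taking expectations gives (1). ∎

The mechanism may fail to sell $j$ although $v_j\ge t$, because of a tie or because the agent prefers another item. The coin with bias $s/q_j(t)$ accounts for all such cases at once.

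## 4 Order-oblivious prices from lotteries

Next we thin the lotteries until conflicts are unlikely, and count only the sales that no order can prevent.

**Lemma 2.** *If lotteries with finite yields $r_j$ fit the supply, then some price vector $\mathbf p$ satisfies*

$$
\mathcal R^{\rm obl}(\mathbf p)\ \ge\ \frac1{4\sqrt e}\sum_j r_j .
$$

*Proof.* Thin the lottery of each $j$ by $1/(2+x_j)$ and draw the prices $P_j$. The services are then desired independently, with probabilities

$$
d_j=\frac{x_j}{2+x_j}\le\frac{x_j}2,\qquad\text{and}\qquad 1-d_j=\frac1{1+x_j/2}\ge e^{-x_j/2}.
$$

The thinned yield is $r_j/(2+x_j)=\tfrac12 r_j(1-d_j)$.

Call $j\in J_i\cap K_a$ *clear* if

- no service in $J_i\setminus\{j\}$ is desired, and
- fewer than $k_a$ services in $K_a\setminus J_i$ are desired.

A service that is desired and clear can be added to any feasible set of desired services, so it belongs to every maximal one.

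The two conditions concern disjoint sets of services, neither containing $j$. They are therefore independent of each other and of $(P_j,v_j)$. The expected number of desired services in $K_a$ is at most $k_a/2$, so by Markov's inequality the second condition holds with probability at least $1/2$. Hence

$$
\mathbb E\big[P_j\,\mathbf 1\{j\text{ desired and clear}\}\big]
\ \ge\ \frac{r_j(1-d_j)}2\cdot\prod_{l\in J_i\setminus\{j\}}(1-d_l)\cdot\frac12
\ \ge\ \frac{r_j}4\exp\Big(-\frac12\sum_{l\in J_i}x_l\Big)
\ \ge\ \frac{r_j}{4\sqrt e}. \tag{2}
$$

Summing over $j$ shows that the claimed bound holds on average over the drawn prices. It therefore holds for some draw. ∎

## 5 Approximations for unit-demand agents

The main theorem follows by composing the two lemmas.

**Theorem 3.** *For unit-demand agents with independent values and any supplies $k_a$, there is an OPM with deterministic prices $\mathbf p$ such that*

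$$
\mathcal R^{\rm obl}(\mathbf p)\ge \mathrm{OPT}/6.6 .
$$

*Such prices can be found in deterministic polynomial time.*

*Proof.* Since $4\sqrt e<6.595$, some deterministic, truthful and individually rational mechanism earns at least $(4\sqrt e/6.6)\,\mathrm{OPT}$. Apply Lemma 1 to it, and apply Lemma 2 to the resulting lotteries.

Demand and yield are linear in the probabilities of a lottery, so good lotteries can be found by linear programming. Appendix A gives the algorithm, both for explicit finite distributions and for the oracle model of [6]. ∎

In the graphical setting, the services are the edges of a loopless multigraph. A feasible set is a forest with at most one edge per agent. As in [6], the OPM may now commit in advance to a stricter feasibility constraint. The factor obtained there is $32/3$.

**Theorem 4.** *In the graphical setting, an OPM with a restricted feasibility constraint earns at least $\mathrm{OPT}/10.3$ in the worst order. It can be found in deterministic polynomial time.*

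The proof is in Appendix B.

## 6 Discussion

The proof uses two facts about the benchmark mechanism. The payment for a service never exceeds the value reported for it. And, as long as the service is sold, that payment does not depend on this value. The second fact can fail for mechanisms that are truthful only in expectation, which lie outside the benchmark of [6] as well. Independence among an agent's own values is used both when we freeze $v_{-j}$ and when we round.

The loss in the analysis comes from Lemma 2, which discards every sale that the order could affect. It would be interesting to know how close static prices can come to the factor $3$ of [8] when the order depends on all the values.

## Appendix A: Computing the prices

Suppose each service has a finite list $G_j$ of candidate prices. The algorithm has two steps.

**Step 1: find the best lotteries.** Let $y_{jp}\ge0$ be the probability of posting $p\in G_j$, with the remaining probability on $\infty$. Solve the linear program

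$$
\max\ \sum_j\sum_{p\in G_j}p\,q_j(p)\,y_{jp}
\quad\text{subject to}\quad
\sum_{p\in G_j}y_{jp}\le1,\quad x_j=\sum_{p\in G_j}q_j(p)\,y_{jp},\quad\text{and (1)}.
$$

Call its value $L$. Thin the optimal lotteries as in Lemma 2.

**Step 2: fix the prices one at a time.** This is the method of conditional expectations. For any lotteries, let $\Phi$ be the expected total price of the services that are desired and clear. If the current demands are $d_j$ and the current yields are $\rho_j$, then

$$
\Phi=\sum_j\rho_j\Pr[j\text{ is clear}].
$$

For $j\in J_i\cap K_a$, this probability is $\prod_{l\in J_i\setminus\{j\}}(1-d_l)$ times the sum of the coefficients of degree below $k_a$ in the polynomial $\prod_{l\in K_a\setminus J_i}(1-d_l+d_lz)$. So $\Phi$ can be evaluated in polynomial time.

For each $j$ in turn, replace its lottery by the price in $G_j\cup\{\infty\}$ that maximizes $\Phi$. The previous value of $\Phi$ is an average over these choices, so $\Phi$ never decreases. By (2), the final prices satisfy

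$$
\mathcal R^{\rm obl}(\mathbf p)\ge\Phi\ge L/(4\sqrt e).
$$

It remains to choose lists for which $L$ is large.

**Explicit finite distributions.** Let $G_j$ be the support of $v_j$. Round each price in the lotteries of Lemma 1 up to the nearest member of $G_j\cup\{\infty\}$. Demands are unchanged and yields do not fall, so $L\ge\mathrm{OPT}$.

**Distributions given by oracles.** We need two of the oracles assumed in [6]. One evaluates $q_j$, and the other maximizes $p\,q_j(p)$ over a given range $[c,\infty)$. We treat their answers as exact numbers of polynomial length.

Let $R=\max_j\max_p p\,q_j(p)$. Offering a single service shows that $R\le\mathrm{OPT}$. If $R=0$, then $\mathrm{OPT}=0$ by Lemma 1, so assume $R>0$. Put $\varepsilon=10^{-4}$ and $\delta=\varepsilon/|J|$. Let $G_j$ consist of the numbers $\delta R(1+\varepsilon)^m\le R/\delta$ for $m=0,1,\dots$, together with the best price $h_j$ in $[R/\delta,\infty)$. Each list has $O(\log(2|J|))$ members.

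Take the lotteries that Lemma 1 gives for a mechanism $M$, and modify each finite drawn price $p$ as follows.

- If $p<\delta R$ or $q_j(p)=0$, post $\infty$. Over all services, this loses yield at most $\varepsilon R$.
- Otherwise, if $p\le R/\delta$, round it down to the nearest $g\in G_j$. Post $g$ with probability $q_j(p)/q_j(g)$ and $\infty$ otherwise. Demand is unchanged, and yield falls by a factor of at most $1+\varepsilon$.
- Otherwise, post $h_j$. Yield does not fall, and demand rises by at most $q_j(h_j)\le R/h_j\le\delta$.

Each sum in (1) rises by at most $\varepsilon$, and each right-hand side is at least $1$. Thinning all the lotteries by $1/(1+\varepsilon)$ therefore restores (1). Taking the supremum over $M$ gives

$$
L\ \ge\ \frac{1-\varepsilon}{(1+\varepsilon)^2}\,\mathrm{OPT}.
$$

Since $4\sqrt e\,(1+\varepsilon)^2/(1-\varepsilon)<6.6$, this completes the proof of Theorem 3. ∎

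## Appendix B: Proof of Theorem 4

Apply the construction of Lemma 1, which does not depend on the feasibility constraint, to a mechanism $M$. Root each tree of the forest that $M$ sells, and assign each edge to its child endpoint. Let $z_{ju}$ be the probability that edge $j$ is sold and assigned to vertex $u$. The demands satisfy the agent constraints in (1), as well as

$$
x_j\le z_{ju}+z_{jw}\ \text{ for each edge } j=uw,\qquad
\sum_{j\ni u}z_{ju}\le1\ \text{ for each vertex } u,\qquad z\ge0. \tag{3}
$$

We partition the edges as in [6]. By (3), the edges inside any nonempty vertex set $U$ have total demand at most $|U|$. So some $u\in U$ meets edges inside $U$ of total demand at most $2$. Starting with all vertices in $U$, repeatedly choose such a $u$, let $K_u$ be the set of those edges, and delete $u$ from $U$.

A set with at most one edge from each $K_u$ is a forest, because the first vertex deleted from a cycle has two of the cycle's edges in its class. The OPM therefore treats each $K_u$ as an item with one unit.

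Repeat the proof of Lemma 2, thinning by $1/(4+x_j)$. Now $d_j\le x_j/4$ and $1-d_j\ge e^{-x_j/4}$, and the thinned yield is $\tfrac14r_j(1-d_j)$. Each class has at most $1/2$ desired edges in expectation, so Markov's inequality again gives probability at least $1/2$. The bound (2) becomes $r_j/(8e^{1/4})$, and $8e^{1/4}<10.28$. Choosing $M$ close enough to optimal proves the guarantee.

To compute the prices, replace the item constraints of the linear program by (3), and form the classes from its solution before thinning. In the oracle case, charge the extra demand $\delta$ of each edge to either endpoint. The rest of Appendix A is unchanged, and $8e^{1/4}(1+\varepsilon)^2/(1-\varepsilon)<10.3$. ∎
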